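# Finite-time blow-up for the multi-species Landau equation with a loss cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatially homogeneous Landau system for $N$ species of arbitrary masses in a trap. Particles are absorbed when their velocity enters a loss region, and the confining potential is lowered to zero at a constant rate. For every very soft potential $\gamma\in[-3,-2)$, including Coulomb interactions, we prove that smooth even data of large density blow up in finite time, provided their mean square speed lies below the initial barrier. The result covers Penning traps and magnetic mirrors with mirror ratio close to one. The collision operator is not modified, the boundary only removes particles, and mass, energy and entropy stay bounded. The proof combines a truncated entropy with a functional that controls the fast particles.

**Contents.** 1. Introduction. 2. The multi-species Landau system with a loss cone. 3. Evaporative cooling and blow-up.

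## 1. Introduction

Consider $N$ species with masses $m_i>0$, symmetric coupling constants $c_{ij}>0$ and velocity densities $f_i(t,v)\ge0$. Their collisions are described by the Landau operators

$$Q_{ij}(f_i,f_j)(v)=\frac{c_{ij}}{m_i}\nabla_v\cdot\int_{\mathbb R^3}A(v-w)\,\nabla_{ij}\big(f_i(v)f_j(w)\big)\,dw,$$

where

$$\nabla_{ij}=\frac{\nabla_v}{m_i}-\frac{\nabla_w}{m_j},\qquad A(z)=|z|^{2+\gamma}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).$$

We take $\gamma\in[-3,-2)$. The Coulomb case is $\gamma=-3$.

For a single species on $\mathbb R^3$, Guillen and Silvestre [9] excluded blow-up by proving that the Fisher information decreases. Junné, Winter and Yoldaş [10] extended this to mixtures with $\gamma\ge-\sqrt8$. Both results concern a plasma that no particle can leave.

A trapped plasma does lose particles. In the square-well model of a magnetic mirror with mirror ratio $1+\kappa$ and confining potential $\phi$, a particle of charge $q_i$ is confined when

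$$v_3^2<\kappa\,(v_1^2+v_2^2)+2q_i\phi/m_i.\tag{1.1}$$

The case $\kappa=0$ describes a Penning trap. The standard kinetic model [13, 14] solves the Landau system in the confined region $\Omega_i(t)$ and absorbs particles at its boundary:

$$\partial_tf_i=\sum_{j=1}^NQ_{ij}(f_i,f_j)\quad\text{in }\Omega_i(t),\qquad f_i=0\quad\text{outside }\Omega_i(t).\tag{1.2}$$

We show that (1.2) develops a singularity when $\phi$ decreases linearly to zero.

The mechanism is evaporation. Suppose the barrier lies at speed $r=\sqrt{1-t}$ and encloses a core of mass $n$. The core collides at rate $nr^\gamma$, and the remaining time is $r^2$. If $\gamma<-2$ and $n$ decays slowly, the product $nr^{2+\gamma}$ diverges. The core then stays much colder than the barrier, so each escaping particle removes far more than its share of the energy. This in turn keeps the loss of mass small.

The result has limits. It does not settle whether the closed system on $\mathbb R^3$ is globally well-posed for $\gamma<-\sqrt8$, which is the question raised in [10]. The singularity needs the moving absorbing boundary. We also assume even data and a small $\kappa$, and we prove nothing for $\gamma\ge-2$.

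### 1.1. Summary of previous results

Besides [9, 10], the theory of the closed system includes uniqueness of bounded multi-species solutions [3]. For one species with Coulomb interactions, Xu [17] obtained an $L^\infty$ bound at positive times that depends only on the mass, momentum, energy and entropy.

The closest blow-up result is due to Chen [6]. He multiplies the reaction term of the single-species equation by a constant slightly larger than one. For the same range $\gamma\in[-3,-2)$, he constructs singular solutions close to a shrinking Maxwellian. That modification creates particles, and mass and energy become infinite. In (1.2) the operator is unchanged and both quantities decrease. For the spatially inhomogeneous equation, singularities of hydrodynamic type are known for very hard potentials [2] and among homoenergetic solutions [4]. We know of no earlier blow-up result for (1.2).

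Evaporative cooling is well known in physics, for star clusters [15], trapped atoms [11] and antiproton plasmas [1]. The heuristic above comes from that literature.

We control the singularity of $A$ by the entropy dissipation, an idea of Villani [16] that is used for moment estimates in [5, 10]. Entropy dissipation is also used to force concentration in the blow-up proof of Escobedo and Velázquez [8] for the bosonic Nordheim equation. The spreading of supports under collisions, used in Lemma 3.1, is classical.

### 1.2. Main results

Put $r=r(t)=\sqrt{1-t}$. For $0\le t<1$, let $\Omega_i(t)=-\Omega_i(t)$ be smooth bounded domains, obtained from $\Omega_i(0)$ by a smooth family of diffeomorphisms. We assume that, for some $L\ge1$,

$$B_{r}\subset\Omega_i(t)\subset\{v:\ |v|<L,\ \ v_3^2<\kappa|v|^2+L^2r^2\}.\tag{H}$$

The main example is

$$\Omega_i(t)=\{v_3^2+U(v_1^2+v_2^2)<\beta_i(1-t)\},\qquad\beta_i\ge1.$$

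Here $U$ is smooth and convex, $U(y)\le y$, $U(y)\to\infty$ as $y\to\infty$, and $U(y)=-\kappa'y$ on an arbitrarily long interval $[0,y_0]$, with $0\le\kappa'\le\kappa$. This is the region (1.1) for charges of one sign, truncated at large speed. Its boundary is a smooth hypersurface of space-time, even at $t=1$. If $\kappa'>0$, the volume of $\Omega_i(t)$ stays bounded below and only the neck at $v=0$ closes.

A *strong solution* on $[0,T)$ is a non-negative solution of (1.2) with positive total mass such that each $f_i$ vanishes on $\partial\Omega_i(t)$ and belongs to the parabolic Sobolev space $W^{1,2}_q$ of $\{t<T',\ v\in\Omega_i(t)\}$, for all $q<\infty$ and $T'<T$. By Lemma 2.1, there is a unique maximal strong solution. We denote its lifespan by $T_*\le1$.

**Theorem 1.1 (Concentration).** *Let $\gamma\in[-3,-2)$. There is $\kappa>0$, depending only on $\gamma$ and the mass ratios, with the following property. Assume (H). Let $g_i\in C_c^\infty(\Omega_i(0))$ be even and non-negative, with*

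$$\theta:=\sum_{i=1}^Nm_i\int(1-|v|^2)\,g_i\,dv>0.$$

*For every $\varepsilon\in(0,1)$ there is $\Lambda_0$ such that, for $\Lambda\ge\Lambda_0$, the solution with initial data $\Lambda g_i$ satisfies*

$$\sum_{i=1}^Nm_i\int_{|v|<\sqrt{1-t}}f_i(t,v)\,dv\ \ge\ \frac\theta2\,\Lambda\,(1-t)^{\varepsilon/2}\qquad\text{for all }t<T_*.\tag{1.3}$$

A bounded density would give a mass of order at most $(1-t)^{3/2}$ in this ball. The next theorem draws the consequence.

**Theorem 1.2 (Finite-time blow-up).** *In the setting of Theorem 1.1, let $\Lambda\ge\Lambda_0$. Then*

$$\limsup_{t\uparrow T_*}\ \sum_i\|f_i(t)\|_{L^\infty}=\infty,$$

*while the mass, the energy and $\sum_i\int f_i\log(1+f_i)$ remain bounded. Moreover, for $1<p\le\infty$ and $t<T_*$,*

$$\sum_i\|f_i(t)\|_{L^p}\ge c\,\Lambda\,(1-t)^{-\frac32(1-\frac1p)+\frac\varepsilon2}.\tag{1.4}$$

*On the other hand, if $\Lambda$ is small, the solution stays bounded on $[0,T_*)$.*

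Both theorems are proved in Section 3.4.

If $T_*=1$, the entropy bound shows that (1.3) cannot hold with $\varepsilon=0$. Note also that $f_i$, extended by zero, solves $\partial_tf_i\le\sum_jQ_{ij}(f_i,f_j)$ on $\mathbb R^3$. Thus the regularity theorems of [9, 10, 17] fail if particles may be removed.

### 1.3. Preliminaries and structure of the paper

We write

$$b=-(2+\gamma)\in(0,1],\qquad z=v-w,\qquad \alpha_{ij}=\frac1{m_i}+\frac1{m_j},\qquad z^*=\frac{m_iv+m_jw}{m_i+m_j},$$

and

$$F_{ij}=f_i(v)f_j(w),\qquad \mu=\sum_im_if_i\,dv.$$

In the variables $(z,z^*)$ we have $\nabla_{ij}=\alpha_{ij}\nabla_z$. Since $A(z)z=0$,

$$\nabla_{ij}\cdot(\eta A\Xi)=\eta\,\nabla_{ij}\cdot(A\Xi)\quad\text{whenever }\eta\text{ depends only on }|z|\text{ and }z^*.\tag{1.5}$$

We also use $\nabla\cdot A=-2|z|^\gamma z$. The distribution $\Gamma=-\nabla\cdot\nabla\cdot A$ is a locally finite positive measure. It equals $2(3+\gamma)|z|^\gamma$ for $\gamma>-3$ and $8\pi\delta_0$ for $\gamma=-3$.

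We fix a smooth, radial, non-increasing cutoff $\chi$, equal to $1$ on $B_1$ and supported in $B_2$. Constants $c,C$ may depend on $\gamma,m_i,c_{ij},\kappa,L,g,\varepsilon$. They never depend on $\Lambda$, on $t$, or on a norm of the solution.

Section 2 contains the local theory and the entropy estimate. Section 3 treats first the cold core, then the fast particles, and then combines the two.

## 2. The multi-species Landau system with a loss cone

### 2.1. Local well-posedness

**Lemma 2.1 (Local well-posedness).** *Let $f_i^\circ\in C_c^\infty(\Omega_i(0))$ be non-negative and not all zero. There is a unique maximal strong solution, and it is even if the data are even. If $T_*<1$, then either the solution is unbounded or its total mass tends to zero as $t\uparrow T_*$. The quantity $y=\max_i\|f_i\|_{L^\infty}$ satisfies*

$$y(t)\le y(0)\exp\Big(C\int_0^ty\Big).\tag{2.1}$$

*Proof.* In non-divergence form, the equation reads

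$$\partial_tf_i=a_i:\nabla^2f_i+d_i\cdot\nabla f_i+\sigma_if_i,$$

with

$$a_i=\sum_j\frac{c_{ij}}{m_i^2}A*f_j,\qquad d_i=\sum_j\frac{c_{ij}}{m_i}\Big(\frac1{m_i}-\frac1{m_j}\Big)(\nabla\cdot A)*f_j,\qquad\sigma_i=\sum_j\frac{c_{ij}}{m_im_j}\Gamma*f_j.$$

Compute these coefficients from functions $0\le u_j\le K$, supported in $\overline{B_L}$ and of total mass at least $M>0$. On $B_L$, the quantities $a_i,\nabla a_i,d_i,\sigma_i$ are then bounded by $CK$.

Moreover, $a_i\ge c(K,M)\,\mathrm{Id}$. Indeed, $A(z)\xi\cdot\xi\ge(2L)^\gamma|z\times\xi|^2$ for $|z|\le2L$, and a cylinder of radius $\rho$ carries mass at most $CK\rho^2$.

We use the following linear result [7, 12]. On a smooth bounded domain, consider a uniformly parabolic operator with bounded coefficients, whose leading coefficients are measurable in time and uniformly Lipschitz in space. Its Dirichlet problem is uniquely solvable in $W^{1,2}_q$ for $1<q<\infty$, with an estimate depending only on these bounds, on $q$, on the domain and on the length of the time interval.

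After pulling back to $\Omega_i(0)$, this applies on any $[0,T]$ with $T<1$. The solution of the linear problem lies between $0$ and $y(0)e^{CKt}$ by the maximum principle. It is also Hölder continuous, uniformly in $u$.

Take $K=2y(0)$, and let $M$ be half the initial mass. For small $T$, the solution map sends the closed convex set of continuous $u$ as above into itself, and it is continuous and compact. Schauder's theorem gives a strong solution. The maximum principle also gives (2.1).

Suppose that $T_*<1$, that the solution is bounded, and that its mass is bounded below. The linear estimate then holds up to $T_*$. The same fixed point argument, among functions equal to $f$ on $[0,T_*]$, extends the solution, which contradicts maximality.

Finally, the difference $u$ of two solutions satisfies $\partial_tu_i=\nabla\cdot(a_i\nabla u_i+G_i)$ with $\|G_i\|_{L^2}\le C'\sum_j\|u_j\|_{L^2}$. This is because $A$ and $\nabla\cdot A$ are locally integrable and both solutions are Lipschitz in $v$. The $L^2$ estimate gives uniqueness, and uniqueness gives evenness. ∎

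### 2.2. Weak formulation

Call a vector field $\Xi(v,w)$ *admissible* if it is Lipschitz and vanishes for $v=w$. In that case

$$|\nabla_{v,w}(A\Xi)|\le C\,\mathrm{Lip}(\Xi)\,|z|^{-b},\tag{2.2}$$

and we set

$$\mathcal B_{ij}(\Xi)=\iint F_{ij}\,\nabla_{ij}\cdot(A\Xi)=-\iint A\,\nabla_{ij}F_{ij}\cdot\Xi.$$

For a smooth function $\varphi(t,v)$ with bounded Hessian in $v$, put $\Xi_\varphi=\nabla\varphi(v)-\nabla\varphi(w)$. Test the $i$-th equation with $m_i\varphi$, sum over $i$ and symmetrize. This gives

$$\frac d{dt}\int\varphi\,d\mu=\int\partial_t\varphi\,d\mu+\mathcal C(\varphi)-\int\varphi\,dJ,\qquad\mathcal C(\varphi)=\frac12\sum_{i,j}c_{ij}\,\mathcal B_{ij}(\Xi_\varphi).\tag{2.3}$$

Here $J$ is the sum of the surface measures $-m_i\,a_i\nabla f_i\cdot\mathbf n\,dS$ on $\partial\Omega_i(t)$, where $\mathbf n$ is the outer normal. It is non-negative because $\nabla f_i=-|\nabla f_i|\mathbf n$ on the boundary. Explicitly,

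$$\nabla_{ij}\cdot(A\Xi_\varphi)=A:\Big(\frac{\nabla^2\varphi(v)}{m_i}+\frac{\nabla^2\varphi(w)}{m_j}\Big)-2\alpha_{ij}|z|^\gamma z\cdot\Xi_\varphi.\tag{2.4}$$

The choices $\varphi=1$ and $\varphi=|v|^2$ show that mass and energy decrease. In particular, $\mu(\mathbb R^3)\le C\Lambda$.

We will split $\mathcal C(\varphi)$ into a *near part*, with field $\chi(z/r)\Xi_\varphi$, and a *far part*. By (1.5), the integrand of the far part is (2.4) multiplied by $(1-\chi(z/r))F_{ij}$.

### 2.3. Dissipation of a truncated entropy

A density that vanishes linearly at the boundary has infinite Fisher information, and in general infinite entropy dissipation. We therefore truncate the logarithm. For $0<h\le1$, define

$$\ell_i=\log\Big(1+\frac{f_i}h\Big),\qquad\xi_{ij}=\frac{\nabla\ell_i(v)}{m_i}-\frac{\nabla\ell_j(w)}{m_j},$$

$$\mathcal H_h=\sum_i\int\big((f_i+h)\ell_i-f_i\big)\ge0,\qquad D_h=\sum_{i,j}\iint F_{ij}\,A\xi_{ij}\cdot\xi_{ij}.$$

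**Lemma 2.2 (Truncated entropy).** *For $\Lambda\ge2$,*

$$\sup_{t<T_*}\mathcal H_h+\int_0^{T_*}D_h\,dt\le C\Lambda\log(\Lambda/h).\tag{2.5}$$

*For every admissible $\Xi$,*

$$|\mathcal B_{ij}(\Xi)|\le D_h^{1/2}\Big(\iint F_{ij}\,A\Xi\cdot\Xi\Big)^{1/2}+Ch^{1/2}\Lambda^{3/2}\,\mathrm{Lip}(\Xi).\tag{2.6}$$

*Proof.* Since $\nabla f_i=(f_i+h)\nabla\ell_i$, we have

$$\nabla_{ij}F_{ij}=F_{ij}\,\xi_{ij}+h\Big(\frac{f_j(w)\nabla\ell_i(v)}{m_i}-\frac{f_i(v)\nabla\ell_j(w)}{m_j}\Big).\tag{2.7}$$

The function $\ell_i$ vanishes on $\partial\Omega_i(t)$, so no boundary term arises in

$$\frac d{dt}\mathcal H_h=-\frac12\sum_{i,j}c_{ij}\iint A\,\nabla_{ij}F_{ij}\cdot\xi_{ij}.$$

Insert (2.7). The first term contributes at most $-cD_h$. The second produces non-positive squares and cross terms.

For the cross terms, note that $f_j\nabla\ell_j=\nabla P_j$ with $0\le P_j=f_j-h\ell_j\le f_j$. Therefore

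$$\iint A\,\nabla\ell_i(v)\cdot\nabla P_j(w)=\int\ell_i\,(\Gamma*P_j)\le\int\ell_i\,(\Gamma*f_j)\le C\int(f_i\ell_i+f_j\ell_j).$$

The last step uses $\ell_i(v)f_j(w)\le(f_i\ell_i)(v)+(f_j\ell_j)(w)$ and the finiteness of $\Gamma(B_{2L})$. Hence

$$\frac d{dt}\mathcal H_h+cD_h\le C(\mathcal H_h+\Lambda).$$

Since $\mathcal H_h(0)\le C\Lambda\log(\Lambda/h)$ and $T_*\le1$, Grönwall's lemma gives (2.5).

For (2.6), insert (2.7) into $\mathcal B_{ij}(\Xi)$. Apply the Cauchy–Schwarz inequality to the first term. In the second, integrate by parts to remove the derivatives from $\ell_i$ and $\ell_j$. We then use (2.2), the inequality $h\ell_i\le(hf_i)^{1/2}$, and the bound

$$\int f_i^{1/2}(v)\,|v-w|^{-b}\,dv\le C\Lambda^{1/2}\qquad\text{for }|w|\le L.\qquad∎$$

We now let $h$ decrease with the scale. Set

$$\lambda(t)=\Lambda/r(t).$$

For times with $2^k\Lambda\le\lambda<2^{k+1}\Lambda$, take $h=(2^{k+1}\Lambda)^{-23}$ and put $D=1+D_h$. Then (2.6) becomes

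$$|\mathcal B_{ij}(\Xi)|\le D^{1/2}\Big(\iint F_{ij}\,A\Xi\cdot\Xi\Big)^{1/2}+C\lambda^{-10}\,\mathrm{Lip}(\Xi).\tag{2.8}$$

Summing (2.5) over $k\ge0$ gives

$$\int_0^{T_*}\lambda^{-a}D\,dt\le C_a\,\Lambda^{1-a}\log\Lambda\qquad\text{for every }a>0.\tag{2.9}$$

## 3. Evaporative cooling and blow-up

### 3.1. Scales and the bootstrap assumption

Let $\delta=b/12$. It suffices to prove Theorem 1.1 for $\varepsilon\le\delta/2$. We use two intermediate scales,

$$R_0=\lambda^\delta r,\qquad R=\lambda^{2\delta}r.$$

Both decrease in time, with logarithmic derivatives bounded by $r^{-2}$. Since $\lambda\ge\Lambda$, for large $\Lambda$ we have $R_0\ge8r$, $R\ge8R_0$ and $R_0(0)>L$. Moreover, (H) gives

$$v_3^2\le2\kappa\max(|v|,R_0)^2\qquad\text{on }\overline{\Omega_i(t)}.\tag{3.1}$$

Define

$$\psi=\Big(1-\frac{|v|^2}{r^2}\Big)\chi\Big(\frac vR\Big),\qquad\Psi=\int\psi\,d\mu,$$

$$e=\int\frac{|v|^2}{r^2}\chi\Big(\frac vR\Big)d\mu,\qquad n=\mu(B_{2r}).$$

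Then $\Psi(0)=\theta\Lambda$, $\Psi\le\mu(B_r)\le n$ and $n\le\Psi+e$. From now on we work on an interval $[0,T]\subset[0,T_*)$ on which

$$\Psi\ge\tfrac12\,\theta\Lambda r^\varepsilon.\tag{3.2}$$

Our goal is to improve the factor $\frac12$.

Since $\Psi\ge0$, we have $\int(|v|^2/r^2-1)_+\,\chi(v/R)\,d\mu\le n$. It follows that

$$e\le6n,\qquad\mu(B_R)\le3n,\qquad\mu(\{\rho\le|v|\le R\})\le6n\,(r/\rho)^2.\tag{3.3}$$

From (3.2) and $b\le1$ we also obtain

$$\frac\Lambda n\le C\lambda^\varepsilon,\qquad\frac{r^{b}}n\le\frac{r^{b-\varepsilon}}n\le C\lambda^{2\varepsilon-b}\le C\lambda^{-11\delta}.\tag{3.4}$$

### 3.2. Cooling of the core

The next lemma says that the core is much colder than the barrier unless it dissipates entropy.

**Lemma 3.1 (Cooling).** *Let $\kappa\le1/1600$ and let $\Lambda$ be large. Under (3.2),*

$$e\le\frac\varepsilon4\,n+C\lambda^{10\delta}\,\frac{r^{2+b}D}n.$$

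*Proof.* **Step 1: speeds much larger than $r$.** Fix $i,j$ and take

$$\Xi=\eta\,\frac{z_3}{|z|^2}\,\mathbf e_3,\qquad\eta=\Big(1-\chi\Big(\frac z{8Lr}\Big)\Big)\,\chi\Big(\frac{z^*}{2|z|}\Big),$$

where $\mathbf e_3=(0,0,1)$. Then $\mathrm{Lip}(\Xi)\le Cr^{-2}$ and $A\Xi\cdot\Xi\le\eta|z|^\gamma$. By (1.5),

$$\nabla_{ij}\cdot(A\Xi)=\alpha_{ij}\,\eta\,|z|^\gamma\Big(1-\frac{3z_3^2}{|z|^2}\Big).$$

Where $\eta F_{ij}\ne0$, we have $|v|,|w|\le5|z|$ and $|z|\ge8Lr$. Hence (H) gives

$$|z_3|\le10\sqrt\kappa\,|z|+2Lr\le|z|/2,$$

so the last factor is at least $1/4$. For $I=\iint F_{ij}\,\eta|z|^\gamma$, estimate (2.8) now yields $I\le C(DI)^{1/2}+C$. Since $D\ge1$, we get $I\le CD$.

Put $K_0=32L$. If $|w|\le2r$ and $|v|\ge K_0r$, then $\eta=1$ and $|z|\le2|v|$. Summing over $i,j$ gives

$$n\int_{|v|\ge K_0r}|v|^\gamma\,d\mu\le CD.$$

The contribution of $\{|v|\ge K_0r\}$ to $e$ is therefore at most

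$$Cr^{-2}R^{4+b}\,\frac Dn\le C\lambda^{10\delta}\,\frac{r^{2+b}D}n.$$

**Step 2: speeds of order $r$.** We claim that there is $\eta_0>0$ such that, whenever $\Lambda\ge1/\eta_0$ and $r^{2+b}D/n^2\le\eta_0$,

$$r^{-2}\int_{|v|<K_0r}|v|^2\,d\mu\le\frac\varepsilon4\,n.\tag{3.5}$$

This suffices, because in the remaining case $e\le6n\le6\eta_0^{-1}r^{2+b}D/n$.

Suppose the claim fails along a sequence of solutions and times with $\Lambda\to\infty$ and $r^{2+b}D/n^2\to0$. Push the measures $f_i\,dv/n$ forward by $v\mapsto v/r$, and call the results $\nu_i$. By (3.3) and $R/r\to\infty$, a subsequence converges vaguely to finite even measures.

Since (3.5) fails, one of the limits, say $\nu=\lim\nu_i$, has a non-zero point in its support $S$. By (H),

$$S\subset\{y:\ y_3^2\le\kappa|y|^2+L^2\}.\tag{3.6}$$

Let $X$ be a smooth vector field with compact support away from the diagonal. Apply (2.8) with $j=i$ and $\Xi=X(v/r,w/r)$. After rescaling, we obtain

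$$\Big|\iint\nabla_{ii}\cdot(AX)\,d\nu_i\,d\nu_i\Big|\le C_X\Big[\Big(\frac{r^{2+b}D}{n^2}\Big)^{1/2}+\frac{r^{2+b}D}{n^2}\Big]\longrightarrow0.$$

Choose $X=|z|^b\,\zeta\,(\xi\times z)$, with $\xi\in\mathbb R^3$ and a scalar test function $\zeta$. In the limit,

$$\iint(\xi\times z)\cdot\nabla_z\zeta\,d\nu\,d\nu=0.$$

Thus, away from the diagonal, $\nu\otimes\nu$ is invariant under rotations of $z$ at fixed $z^*$. Consequently, for any two points $y\ne y'$ of $S$, the sphere with diameter $[y,y']$ lies in $S$.

Take $y\in S\setminus\{0\}$. By evenness, $S$ contains the sphere of radius $|y|$ about the origin. If $y',y''$ are orthogonal points of this sphere, then $y'+y''$ lies on the sphere with diameter $[y',y'']$. So $S$ contains a point of norm $\sqrt2\,|y|$.

Iterating, $S$ contains arbitrarily large spheres about the origin. These meet the $y_3$-axis, which contradicts (3.6). ∎

### 3.3. Control of the fast particles

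Fast particles heat the core, and we must show that very few of them are created. Fix an integer $s\ge16/\delta$ and set

$$W(\rho)=\rho^\gamma\,\frac{(\rho/R)^s}{1+(\rho/R)^s},$$

$$\varphi=\Big(1-\chi\Big(\frac v{R_0}\Big)\Big)\,W(|v|)\Big(3\kappa-\frac{v_3^2}{|v|^2}\Big),\qquad V=\int\varphi\,d\mu.$$

The angular factor registers the scattering of fast particles into the loss cone.

The function $W$ takes comparable values at comparable radii, and $|\nabla^k\varphi|\le CW|v|^{-k}$ for $k\le2$. By (3.1), $\varphi\ge0$ on $\overline{\Omega_i(t)}$, and $\varphi\ge\kappa W$ there when $|v|\ge2R_0$. In particular,

$$\int_{|v|\ge R/4}|v|^\gamma\,d\mu\le CV.\tag{3.7}$$

The choice of $s$ gives

$$W(\rho)\le Cr^{-3}\lambda^{-16},\qquad W(\rho)\,\rho^{-2}\le C\lambda^{-11}\qquad\text{for }R_0/2\le\rho\le2R_0.\tag{3.8}$$

**Lemma 3.2 (Fast particles).** *Let $\kappa$ be small, depending only on $\gamma$ and the mass ratios, and let $\Lambda$ be large. Under (3.2), we have $V\le\Lambda^{-3}$ on $[0,T]$.*

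*Proof.* Put

$$Y=\int_{|v|\ge2R_0}W|v|^\gamma\,d\mu.$$

The boundary term in (2.3) is non-positive. We estimate the other terms in turn.

**Step 1: the time derivative.** For $|v|\ge2R_0$, using (3.4),

$$|\partial_t\varphi|\le\frac{Cr^{-2}W}{1+(|v|/R)^s}\le Cr^{-2}R^{2+b}\,W|v|^\gamma\le C\lambda^{6\delta}r^b\,W|v|^\gamma\le C\lambda^{-\delta}n\,W|v|^\gamma.$$

For $|v|\le2R_0$ we use (3.8). Hence

$$\int\partial_t\varphi\,d\mu\le C\lambda^{-\delta}nY+C\lambda^{-9}.$$

**Step 2: the near part.** The field $\Xi=\chi(z/r)\Xi_\varphi$ satisfies $\mathrm{Lip}(\Xi)\le Cr^{-5}$. On its support, $|z|\le2r$, and $|v|,|w|$ are comparable and at least $R_0/2$. There,

$$A\Xi\cdot\Xi\le Cr^{2-b}\,\frac{W(|v|)}{|v|^2}\,\frac{W(|w|)}{|w|^2}.$$

By (2.8), the near part is at most

$$CD^{1/2}\,r^{1-b/2}\int_{|v|\ge R_0/2}W|v|^{-2}\,d\mu+C\lambda^{-5}.$$

For $|v|\ge2R_0$ we have $r^{1-b/2}|v|^{-2}\le\lambda^{-\delta/2}|v|^{\gamma/2}$. The Cauchy–Schwarz inequality and (3.8) thus bound the near part by

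$$C\lambda^{-\delta/2}(DYV)^{1/2}+C\lambda^{-5}D.$$

**Step 3: the far part, for $\frac12<|w|/|v|<2$.** On this set, $|\Xi_\varphi|\le C|z|\,W(|v|)|v|^{-2}$. Since $|z|\ge r$, the expression (2.4) is bounded by $Cr^{-b}W(|v|)|v|^{-2}$. It vanishes for $|v|\le R_0/2$. By (3.8), the region $|v|\le2R_0$ contributes at most $C\lambda^{-9}$.

For $|v|=\rho\ge2R_0$, estimates (3.3) and (3.7) give

$$\mu(\{\rho/2<|w|<2\rho\})\le\begin{cases}Cn\,(r/\rho)^2,&\rho\le R/2,\\ CV\rho^{2+b},&\rho\ge R/2.\end{cases}$$

Since $(r/\rho)^{2-b}\le\lambda^{-\delta}$ and $\rho\le L$, this part is at most

$$C\lambda^{-\delta}nY+Cr^{-b}V^2+C\lambda^{-9}.$$

**Step 4: the far part, for $|w|\le|v|/2$ or $|w|\ge2|v|$.** This set is symmetric in $v$ and $w$, and on it $|z|\ge\frac12\max(|v|,|w|)$. Its contribution equals the integral of $\sum_{i,j}c_{ij}F_{ij}G_{ij}$, where

$$G_{ij}=\frac1{m_i}A:\nabla^2\varphi(v)-2\alpha_{ij}|z|^\gamma z\cdot\nabla\varphi(v).$$

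The cutoff $1-\chi(z/r)$ equals one wherever $G_{ij}\neq0$. The region $|v|\le2R_0$ again contributes at most $C\lambda^{-9}$.

For $|v|\ge2R_0$, write $\varphi=3\kappa W-v_3^2\,\omega$ with $\omega=W/|v|^2$. By (3.1), wherever $F_{ij}\ne0$,

$$|z_3|\le6\sqrt\kappa\,|z|,\qquad|\nabla\varphi|\le C_s\sqrt\kappa\,\omega|v|,\qquad|\nabla^2\varphi+2\omega\,\mathbf e_3\otimes\mathbf e_3|\le C_s\sqrt\kappa\,\omega.$$

Here $C_s$ depends only on $s$ and $\gamma$. Therefore

$$G_{ij}\le\frac{\omega\,|z|^{-b}}{m_i}\Big(-2+C_s\Big(1+\frac{m_i}{m_j}\Big)\sqrt\kappa\Big).$$

We now fix $\kappa\le1/1600$ so that the bracket is at most $-1$ for all $i,j$. Keeping only $w\in B_{2r}$, we find that this part is at most

$$-c_0\,nY+C\lambda^{-9}$$

for some $c_0>0$.

**Step 5: conclusion.** Add the four estimates, and apply Young's inequality to the term from Step 2. For large $\Lambda$, all the terms containing $Y$ are absorbed by $-c_0nY$. This leaves

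$$\frac{dV}{dt}\le C\Big(r^{-b}V+\lambda^{-\delta}\frac Dn\Big)V+C\lambda^{-5}D.$$

We have $\int_0^1r^{-b}\,dt\le2$. By (3.4) and (2.9),

$$\int_0^T\lambda^{-\delta}\frac Dn\,dt\le\frac C\Lambda\int_0^T\lambda^{-\delta/2}D\,dt\le C.$$

Moreover, $V(0)=0$ because $R_0(0)>L$. As long as $V\le1$, Grönwall's lemma and (2.9) give $V\le C\Lambda^{-4}\log\Lambda$. This is at most $\Lambda^{-3}$ for large $\Lambda$, and the claim follows by continuity. ∎

### 3.4. Concentration and blow-up

*Proof of Theorem 1.1.* Assume (3.2) on $[0,T]$, and apply (2.3) to $\psi$.

On $\partial\Omega_i(t)$ we have $|v|\ge r$, so $\psi\le0$ there and the boundary term is non-negative. Since $R$ decreases, $\partial_t\chi(v/R)$ is non-positive, and it is supported where $|v|>r$. Hence

$$\frac{d\Psi}{dt}\ge-\frac e{r^2}-|\mathcal C(\psi)|.\tag{3.9}$$

**Step 1: the collision term.** We have $|\nabla^2\psi|\le Cr^{-2}$. The field $A\Xi_\psi$ vanishes if $v$ and $w$ both lie in $B_R$, because $\Xi_\psi$ is then parallel to $z$. It also vanishes if both lie outside $B_{2R}$.

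Let $\mathcal A=\{R/2\le|v|\le4R\}$. By (3.7) and Lemma 3.2,

$$\mu(\mathcal A)\le C\Lambda^{-3}R^{2+b}\le C\Lambda^{-2}r^{2+b/2}.$$

In particular, (3.2) and (3.3) give $\mu(B_{2R})\le Cn$.

Only pairs in $\mathcal A\times\mathcal A$ contribute to the near part. By (2.8), it is at most

$$CD^{1/2}r^{-1-b/2}\mu(\mathcal A)+C\lambda^{-8}\le C\lambda^{-1}D.$$

In the far part, the expression (2.4) is bounded by $Cr^{-2}|z|^{-b}$. Pairs in $\mathcal A\times\mathcal A$ contribute at most

$$Cr^{-2-b}\mu(\mathcal A)^2\le C\lambda^{-1}.$$

Up to exchanging $v$ and $w$, every other contributing pair has $|v|\ge R$ and $|w|\le\min(2R,|v|/2)$. Such pairs contribute at most

$$Cr^{-2}\mu(B_{2R})\int_{|v|\ge R}|v|^{-b}\,d\mu\le C\Lambda^{-3}\frac n{r^2},$$

where we used $|v|^{-b}\le L^2|v|^\gamma$, (3.7) and Lemma 3.2. Thus (3.9) becomes

$$\frac{d\Psi}{dt}\ge-\frac{e+C\Lambda^{-3}n}{r^2}-C\lambda^{-1}D.$$

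**Step 2: closing the bootstrap.** Put $Z=\lambda^{10\delta}r^{2+b}D/n$. Lemma 3.1 and $n\le\Psi+e$ give $n\le\frac32\Psi+CZ$. Hence, for large $\Lambda$,

$$e+C\Lambda^{-3}n\le\frac\varepsilon3\,n+CZ\le\frac\varepsilon2\,\Psi+CZ.$$

Since $\frac d{dt}r^{-\varepsilon}=\frac\varepsilon2r^{-\varepsilon-2}$, we obtain from (3.4)

$$\frac d{dt}\big(r^{-\varepsilon}\Psi\big)\ge-C\Big(\lambda^{10\delta}\,\frac{r^{b-\varepsilon}}n+\lambda^{\varepsilon-1}\Big)D\ge-C\lambda^{-\delta}D.$$

By (2.9), for large $\Lambda$,

$$r^{-\varepsilon}\Psi\ge\theta\Lambda-C\Lambda^{1-\delta}\log\Lambda\ge\tfrac34\,\theta\Lambda\qquad\text{on }[0,T].$$

The threshold for $\Lambda$ does not depend on $T$. By continuity, (3.2) holds on all of $[0,T_*)$. Since $\Psi\le\mu(B_r)$, this proves (1.3). ∎

*Proof of Theorem 1.2.* Hölder's inequality on $B_r$ turns (1.3) into (1.4).

If $T_*=1$, then (1.4) with $p=\infty$ shows that the solution is unbounded. If $T_*<1$, then (1.3) bounds the total mass from below, and the solution is unbounded by Lemma 2.1.

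Mass and energy decrease by (2.3). The entropy bound follows from (2.5) with $h=1$.

Finally, if $\Lambda$ is small, (2.1) and $T_*\le1$ give $y(t)\le2y(0)$ on $[0,T_*)$. ∎

**Remark 3.3 (Infinitely heavy ions).** In [10], a species of infinite mass acts through a multiple of $|v|^\gamma\Delta_{\mathbb S^2}$. One may add any smooth version $\nu_i(|v|^2)\Delta_{\mathbb S^2}f_i$ of this term, with $\nu_i\ge0$, to (1.2). It dissipates $\mathcal H_h$ and annihilates the radial test function $\psi$. It has the right sign in Lemma 3.2, since

$$\Delta_{\mathbb S^2}\Big(3\kappa-\frac{v_3^2}{|v|^2}\Big)=\frac{6v_3^2}{|v|^2}-2\le0$$

on $\Omega_i(t)\setminus B_{R_0}$. Both theorems therefore remain valid, with $\Lambda_0$ independent of the functions $\nu_i$.

## References

[1] G. B. Andresen et al. (ALPHA Collaboration), *Evaporative cooling of antiprotons to cryogenic temperatures*, Phys. Rev. Lett. 105 (2010), 013003.

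[2] J. Bedrossian, J. Chen, M. P. Gualdani, S. Ji, V. Vicol, J. Yang, *Finite time singularities in the Landau equation with very hard potentials*, arXiv:2602.05981.

[3] F.-U. Caja-Lopez, *Uniqueness of bounded solutions to the fuzzy Landau and multiespecies Landau equations*, arXiv:2603.27509.

[4] F.-U. Caja-Lopez, M. P. Gualdani, A. Nota, *The Landau equation: well-posedness and singularities of homoenergetic solutions*, arXiv:2611.05236.

[5] K. Carrapatoso, L. Desvillettes, L. He, *Estimates for the large time behavior of the Landau equation in the Coulomb case*, Arch. Ration. Mech. Anal. 224 (2017), 381–420.

[6] J. Chen, *Nearly self-similar blowup of the slightly perturbed homogeneous Landau equation with very soft potentials*, arXiv:2311.11511.

[7] H. Dong, D. Kim, *On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients*, Arch. Ration. Mech. Anal. 199 (2011), 889–941.

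[8] M. Escobedo, J. J. L. Velázquez, *Finite time blow-up and condensation for the bosonic Nordheim equation*, Invent. Math. 200 (2015), 761–847.

[9] N. Guillen, L. Silvestre, *The Landau equation does not blow up*, Acta Math. 234 (2025), 315–375.

[10] J. Junné, R. Winter, H. Yoldaş, *On the existence of solutions to the multi-species Landau equation*, arXiv:2512.17082.

[11] W. Ketterle, N. J. van Druten, *Evaporative cooling of trapped atoms*, Adv. At. Mol. Opt. Phys. 37 (1996), 181–236.

[12] D. Kim, *Parabolic equations with partially VMO coefficients and boundary value problems in Sobolev spaces with mixed norms*, arXiv:0706.0329.

[13] V. P. Pastukhov, *Collisional losses of electrons from an adiabatic trap in a plasma with a positive potential*, Nucl. Fusion 14 (1974), 3–6.

[14] M. N. Rosenbluth, W. M. MacDonald, D. L. Judd, *Fokker–Planck equation for an inverse-square force*, Phys. Rev. 107 (1957), 1–6.

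[15] L. Spitzer, R. Härm, *Evaporation of stars from isolated clusters*, Astrophys. J. 127 (1958), 544–550.

[16] C. Villani, *On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations*, Arch. Ration. Mech. Anal. 143 (1998), 273–307.

[17] L. Xu, *Macroscopic $L^\infty$ bounds for the homogeneous Landau–Coulomb equation*, arXiv:2611.17000.
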